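# Nonthermal Eigenstates of a Relativistic Quantum Field Theory at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenstate thermalisation hypothesis (ETH) asserts that local observables take thermal values in all highly excited eigenstates (strong form) or in almost all of them (weak form). Srdinšek, Prosen and Sotiriadis argued, from numerics and a quasiparticle picture, that the strong form fails in relativistic quantum field theory, with eigenstates filling the area between a line of scars and the thermal line. We prove this for the double sine-Gordon model on a ring, in the thermodynamic limit, at all positive couplings and all energy densities above the vacuum. No quasiparticle assumption is made. Every interior point of the area is approached by exponentially many eigenstates, with an explicit lower bound on the exponent. We also prove the weak ETH, which was left open, and a generalised ETH that includes the scars. For Dirichlet walls, where momentum is not conserved, we prove that at fixed length and every positive coupling the strong ETH fails along an asymptotically equidistant tower of exact eigenstates.

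*Introduction* – The ETH [1] explains equilibration in an isolated system by requiring individual eigenstates to look thermal. Its weak form tolerates a vanishing fraction of exceptions, which can still prevent thermalisation [2]. On the lattice, the weak form is proved for broad classes of models [3], and quantum many-body scars [4] provide exceptions to the strong form.

For interacting quantum field theories (QFT) the evidence is mainly numerical. Nonthermal states were found in a confining theory [5]. In the $\phi^4$ model they were seen at weak but not at strong coupling [6]. Higher-form symmetries violate the ETH for extended observables [7].

The closest work is Ref. [8], on the double sine-Gordon (DSG) model. Its authors observed a tower of scars by Hamiltonian truncation and identified them as one-quasiparticle states. They argued that the tower survives at any coupling and that eigenstates fill the area between it and the thermal line. They left open whether the weak ETH holds, and whether Lorentz symmetry leads to a generalised ETH.

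In this Letter we prove the area claim on a ring, count the states involved, and answer both questions. The area is filled by eigenstates that resemble a moving fluid. At fixed energy density, a faster fluid is colder in its rest frame, and the scar line is the limit in which it reaches the speed of light. We then show that a different mechanism produces nonthermal eigenstates for the Dirichlet Hamiltonian simulated in Ref. [8].

The thermodynamics of moving states is well known [9]. The work here is to derive it from the finite-volume spectrum of the interacting model and to transfer it to individual eigenstates. We use the exchange of space and Euclidean time, applied to thermal QFT by Høegh-Krohn [10], and a large-deviation argument of the type used by Mori [3].

*Model and method* – We consider

$$
H=H_0-\sum_j\lambda_jV_j,\qquad H_0=\tfrac12\int_0^L(\Pi^2+\phi'^2)\,dx,\qquad V_j=\int_0^L[\cos\beta_j\phi]\,dx .
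$$

There are finitely many distinct frequencies $\beta_j>0$, and

$$
\lambda_j>0,\qquad \Delta_j=\beta_j^2/4\pi<\tfrac12 .
$$

This includes the values $\beta_1=1$, $\beta_2=2.5$ of Ref. [8]. The Hamiltonian is constructed in Sec. S1 of the Supplemental Material.

*On a ring*, the $\beta_j$ are integer multiples of some $\beta_0$, and $\phi\equiv\phi+2\pi/\beta_0$. We set $[\cos\beta_j\phi]=(2\pi/L)^{\Delta_j}\!:\!\cos\beta_j\phi\!:$ and keep the Casimir term in $H_0$, so that the local theory does not depend on $L$. The momentum $P$ and the winding number $Q$ are conserved. We count only eigenstates with $Q=0$, in any orthonormal basis of joint eigenvectors of $H$ and $P$.

*With Dirichlet walls* we use plain normal ordering, as in Ref. [8], and set $L=\pi$ without loss of generality. Then $H_0=\sum_{k\ge1}k\,a_k^\dagger a_k$ has integer spectrum.

Let $E_0(R)$ be the ground-state energy on a ring of length $R$. With $T=1/R$, define

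$$
p=-\frac{E_0(R)}R,\qquad \varepsilon=E_0'(R),\qquad s=\frac{\varepsilon+p}T,\qquad v_j=\frac{\partial p}{\partial\lambda_j}. \tag{1}
$$

By Proposition 1 below, these are the thermal pressure and the thermal densities of energy, entropy and $V_j$. Section S4 proves the following properties.

- All four are real analytic for $T>0$, and $\varepsilon'\ge p'=s>0$.
- $\varepsilon$ increases from the finite vacuum density $e_0=-p(0)=\lim_{L\to\infty}E_0(L)/L$ to infinity.
- $v_j(T)\to v_j(0)=-\partial e_0/\partial\lambda_j>0$ as $T\to0$, and $v_j(T)\to0$ as $T\to\infty$.

*Results* – Fix an energy density $e>e_0$, and define $T_e$ by $\varepsilon(T_e)=e$. The *thermal line* is $e\mapsto v_j(T_e)$. The *scar line* is the horizontal line $v_j(0)$. For $0<T\le T_e$ put

$$
u(e,T)=\sqrt{[e-\varepsilon(T)][e+p(T)]},\qquad
\sigma(e,T)=\sqrt{\frac{s(T)\,[e+p(T)]}{T}}>0 . \tag{2}
$$

Since $\partial_Tu^2\le-Ts^2<0$, each momentum density $0\le u<e-e_0$ corresponds to exactly one $T$.

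**Theorem 1 (ring).** *Let $e>e_0$ and $\delta>0$.*

*(a) Generalised ETH and counting. For $0<T\le T_e$, let $S_\eta$ be the set of eigenstates with $|E/L-e|<\eta$ and $|P/L-u(e,T)|<\eta$. Then, as $L\to\infty$,*

$$
L^{-1}\log|S_\eta|=\sigma(e,T)+O(\eta)+o(1).
$$

*There is $c>0$ such that, for all small $\eta$ and then all large $L$, all but a fraction $e^{-cL}$ of these states satisfy*

$$
|\langle V_j\rangle/L-v_j(T)|\le\delta\quad\text{for every }j. \tag{3}
$$

*(b) Weak ETH. The same holds with $T=T_e$ if the condition on $P$ is dropped.*

*(c) Scars. For every $L$ and every allowed momentum $q>0$, the lowest energy $E_q$ at that momentum satisfies*

$$
0\le E_q-E_0(L)-q\le\frac{M^2}{2q},\qquad M^2=\sum_j\lambda_j\beta_j^2\,v_j(1/L). \tag{4}
$$

*In a corresponding eigenstate, $\langle V_j\rangle$ tends to its ground-state value as $q\to\infty$ at fixed $L$. If $L\to\infty$ with $q/L\to e-e_0$, then $E_q/L\to e$ and $\langle V_j\rangle/L\to v_j(0)$.*

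By continuity, every value strictly between the two lines equals $v_j(T)$ for some $0<T<T_e$. Part (a) places at least $e^{L[\sigma(e,T)-o(1)]}$ exact eigenstates in any neighbourhood of that point. Moreover, $v_j$ is analytic and not constant, so it is not constant on $(0,T_e]$. **The strong ETH therefore fails for every $V_j$ at every $e>e_0$.**

The reflection $S$ of the ring reverses $P$ and preserves $H$ and $V_j$. For $P\ne0$, the standing waves $(\psi\pm S\psi)/\sqrt2$ are thus eigenstates with $\langle P\rangle=0$ and the same nonthermal values.

For the second result, write $W=\sum_j\lambda_jV_j$, and let $V_j(I)$ be the part of $V_j$ coming from an interval $I$.

**Theorem 2 (Dirichlet walls).** *For any positive couplings:*

*(a) The Gibbs average of $V_j(I)^2$ tends to zero as $T\to\infty$, for every $I$. Hence so does the Gibbs weight of the eigenstates with $|\langle V_j(I)\rangle|$ above any fixed positive threshold.*

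*(b) $H$ has a noninteger eigenvalue $E_*$. Put $\delta=\frac12\operatorname{dist}(E_*,\mathbb Z)$. For all large integers $k$ there is an exact eigenstate with*

$$
E=E_*+k+o(k^{-1/2}),\qquad \langle W^2\rangle\ge\delta^2 .
$$

*(c) Let $\psi_*$ be an eigenvector for $E_*$. For all large $k$, the normalised state $a_k^\dagger\psi_*$ evolves with $\langle W^2\rangle_t\ge\delta^2$ at all times $t$.*

The violation is local. Cut the box into $n$ intervals. By the triangle inequality, some fixed $V_j(I)^2$ has expectation at least $(\delta/n\sum_i\lambda_i)^2$ in infinitely many of the eigenstates in (b), although its thermal value tends to zero.

*The role of Lorentz symmetry* – A ring is not boost invariant, so the consequences of Lorentz symmetry for its spectrum need proof. We establish two of them in Secs. S2 and S3.

**Proposition 1.** *On every ring,*

$$
H-E_0(L)\ge|P|. \tag{5}
$$

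*For $b>|w|$,*

$$
F(b,w):=\lim_{L\to\infty}\frac1L\log\operatorname{Tr}_{Q=0}e^{-bH+wP}=b\,p(T),\qquad T=(b^2-w^2)^{-1/2}. \tag{6}
$$

For polynomial interactions, (5) was conjectured by Glimm and Jaffe and proved by Heifets and Osipov; see Ref. [11]. Our proof for cosine interactions uses the positivity of current fluctuations in a region where the interaction is switched off.

Write $b=\cosh\theta/T$ and $w=\sinh\theta/T$. Differentiating (6) gives

$$
-\partial_bF=Ts\cosh^2\theta-p,\qquad \partial_wF=Ts\sinh\theta\cosh\theta,\qquad b^{-1}\partial_{\lambda_j}F=v_j(T). \tag{7}
$$

Given $e$ and $T\le T_e$, choose $\theta\ge0$ with $\cosh^2\theta=(e+p)/Ts$. The first two expressions then equal $e$ and $u(e,T)$, and

$$
F+be-wu=s\cosh\theta=\sigma(e,T). \tag{8}
$$

*Scars without a quasiparticle assumption* – We prove Theorem 1(c) by applying Feynman's single-mode argument [12] to $G=H-E_0(L)-P$. By (5), $G\ge0$, which is the lower bound in (4). Also $G\Omega=0$ for the ground state $\Omega$.

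Let $a^\dagger$ create a free boson of momentum $q$. It commutes with $H_0-P$ and enters $\phi(x)$ with amplitude $(2qL)^{-1/2}$. Therefore

$$
\langle aGa^\dagger\rangle_\Omega+\langle a^\dagger Ga\rangle_\Omega
=\langle[a,[G,a^\dagger]]\rangle_\Omega
=\sum_j\frac{\lambda_j\beta_j^2\langle V_j\rangle_\Omega}{2qL}=\frac{M^2}{2q}.
$$

Both terms on the left are nonnegative. The vector $a^\dagger\Omega$ has momentum $q$ and norm at least one, so the variational principle gives the upper bound in (4).

Now evaluate (5), with $\lambda_j$ replaced by $\lambda_j+h$, in a lowest eigenstate of momentum $q$ of the original Hamiltonian. For small $h$ of either sign,

$$
h\langle V_j\rangle\le E_0(L;\lambda_j)-E_0(L;\lambda_j+h)+\frac{M^2}{2q}.
$$

Divide by $hL$, take either of the limits in the theorem, and then let $h\to0^\pm$. Both $E_0(L)$ and $e_0$ are differentiable in $\lambda_j$, and $M^2$ stays bounded as $L\to\infty$. This proves (c). ∎

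*Deviations from the ETH* – To prove parts (a) and (b), choose $b,w$ as in (7) and (8). Assign to each eigenstate a probability and a vector,

$$
\pi_n=\frac{e^{-bE_n+wP_n}}{Z},\qquad X_n=\frac1L\bigl(-E_n,\ P_n,\ \langle V_1\rangle_n,\ \langle V_2\rangle_n,\dots\bigr).
$$

Peierls' inequality, $\sum_ne^{\langle A\rangle_n}\le\operatorname{Tr}e^A$, gives

$$
\sum_n\pi_ne^{L\,\xi\cdot X_n}\le\frac1Z\operatorname{Tr}_{Q=0}\exp\Bigl[-(b+\xi_E)H+(w+\xi_P)P+\sum_j\xi_jV_j\Bigr].
$$

For small $\xi$, the trace has the form (6) with shifted parameters. So $L^{-1}$ times the logarithm of the right side converges to a smooth function of $\xi$. This function vanishes at $\xi=0$, and by (7) its gradient there is $(-e,u,v_1(T),v_2(T),\dots)$.

Apply Chebyshev's exponential inequality with a small $\xi$ along each coordinate axis, in both directions. It shows that $\pi(S_\eta)\to1$ for each $\eta>0$. It also shows that the states violating (3) have total probability at most $e^{-2cL}$, with $c>0$ independent of $\eta$.

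By (8), every state in $S_\eta$ satisfies

$$
|L^{-1}\log\pi_n+\sigma|\le(b+w)\eta+o(1).
$$

This gives the stated size of $S_\eta$. It also bounds the fraction of its states violating (3) by $e^{L[-2c+2(b+w)\eta+o(1)]}$, which is below $e^{-cL}$ for small $\eta$ and large $L$. This proves (a). For $T=T_e$ we have $w=0$, so $\pi_n$ does not depend on $P_n$, and the same argument proves (b). ∎

*Dirichlet walls* – Because $H_0$ has integer spectrum and $W=(H_0-E)-(H-E)$, any normalised $\chi$ in the domain of $H$ satisfies

$$
\|W\chi\|\ge\operatorname{dist}(E,\mathbb Z)-\|(H-E)\chi\|\qquad\text{for all real }E. \tag{9}
$$

Section S5 proves Theorem 2(a), so $W^2$ vanishes in the thermal state at high temperature. By (9), any high eigenstate whose energy stays away from the integers is then nonthermal. It remains to show that such energies occur.

Let $B_k=[W,a_k^\dagger]=[a_k,W]$. For an eigenvector $\psi$ of energy $E$,

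$$
(H-E-k)\,a_k^\dagger\psi=-B_k\psi,\qquad (H-E+k)\,a_k\psi=B_k\psi . \tag{10}
$$

Section S5 also proves

$$
\|B_k\psi\|=o(k^{-1/2}),\qquad
-\langle[a_k,B_k]\rangle_\Omega=\frac{C}{k}+o(k^{-1}),\quad C>0 . \tag{11}
$$

Suppose that every eigenvalue were an integer. Put $\chi=a_k^\dagger\Omega$ and $Y=H-E_0-k$, where $E_0$ is now the Dirichlet ground energy. Since $|n|\le n^2$ for integers,

$$
|\langle\chi,Y\chi\rangle|\le\|Y\chi\|^2=o(1/k).
$$

On the other hand, (10) gives $\|a_k\Omega\|\le\|B_k\Omega\|/k$, and hence

$$
\langle\chi,Y\chi\rangle=-\langle[a_k,B_k]\rangle_\Omega-\langle B_k\Omega,a_k\Omega\rangle=\frac Ck+o(1/k).
$$

This is a contradiction, so a noninteger eigenvalue $E_*$ exists.

Since $\|a_k^\dagger\psi_*\|\ge1$, Eqs. (10) and (11) place an eigenvalue within $o(k^{-1/2})$ of $E_*+k$. Applying (9) to its eigenvector proves (b). Finally, $\|(H-E_*-k)\chi\|$ is conserved in time. Applying (9) to the normalised, time-evolved $a_k^\dagger\psi_*$ proves (c). ∎

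*Discussion* – On a ring, the filled area and the scar line have a common origin. Momentum is an extensive charge in the continuum, unlike lattice quasimomentum. Once its density is specified, all but an exponentially small fraction of eigenstates are thermal at the rest-frame temperature fixed by (2). The scars have the values of the endpoint $T=0$. The passage from (6) to Theorem 1(a,b) uses neither the dimension nor the form of the interaction. It applies to any QFT with a smooth pressure obeying (6), although for other theories we have not proved that hypothesis.

With walls, the mechanism is the equidistant conformal spectrum. The thermal weight concentrates near integer energies, as for eigenvalue clusters on a sphere [13], while the interaction still produces levels between them. The states in Theorem 2(c) have vanishing energy variance, like the asymptotic scars of Ref. [14], and here they remain nonthermal for all times.

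The results have limits. Theorem 1 neither proves nor disproves the strong ETH at fixed momentum density below the light cone, and it does not exclude rare eigenstates outside the area. Theorem 2 concerns high energy at fixed length, with the canonical thermal line as reference, and detects the violation through the square of the potential. We have not shown that its exact eigenstates are one-quasiparticle states. The strong ETH with walls in the limit $L\to\infty$ remains open.

---

# Supplemental Material

This supplement contains:

- the construction of the Hamiltonians (S1);
- the trace identities that exchange space and time (S2);
- the proof of Proposition 1 (S3);
- the properties of the equation of state (S4);
- the estimates for Dirichlet walls (S5).

## S1. Construction of the Hamiltonians

On the ring, introduce current modes with $[J^\pm_k,J^\pm_m]=k\delta_{k+m,0}$. The zero modes are $J_0^\pm=(\beta_0n\pm2\pi Q/\beta_0)/\sqrt{4\pi}$, where $n\in\mathbb Z$ is conjugate to the constant mode of $\phi$. Then

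$$
D_\pm=\tfrac12(J_0^\pm)^2+\sum_{k\ge1}J^\pm_{-k}J^\pm_k,\qquad
H_0=\frac{2\pi}L\Bigl(D_++D_--\frac1{12}\Bigr),\qquad P=\frac{2\pi}L(D_+-D_-),
$$

and $D_+-D_-$ is an integer. We work in the representation where the time-zero field is diagonal. The symbols $\mathbb E$ and $\|\cdot\|_r$ refer to the free vacuum measure.

**Lemma 1.** *Let $\beta^2<2\pi$ and $X_g=\int g(x):\!e^{i\beta\phi(x)}\!:dx$. On a fixed ring or interval, $\sup_{|g|\le1}\mathbb E\,e^{t|X_g|}<\infty$ for every $t$.*

*Proof.* We use the Cauchy-determinant method for Coulomb gases [15]. On the ring, the zero mode and the winding only multiply $g$ by a phase. With $z=e^{2\pi ix/L}$ and $\Delta=\beta^2/4\pi$, Wick's theorem gives

$$
\mathbb E|X_g|^{2m}\le\int\Bigl|\det\frac1{z_a-z'_b}\Bigr|^{2\Delta}d^mx\,d^mx' .
$$

Choose $2\Delta<\gamma<1$. Hölder's inequality and $|\sum y_i|^\gamma\le\sum|y_i|^\gamma$ bound the right side by $C^m(m!)^{2\Delta/\gamma}\le C^mm!$. This proves the claim on the ring.

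On $[0,\pi]$ the covariance is $\frac12(-\partial_D^2)^{-1/2}$. Since $-\partial_D^2\ge1$, for any $\mu>0$

$$
(-\partial_D^2)^{-1/2}\le\sqrt{1+\mu^2}\,(-\partial_D^2+\mu^2)^{-1/2}\le\sqrt{1+\mu^2}\,(-\partial_{\rm ring}^2+\mu^2)^{-1/2}.
$$

Here the ring has length $2\pi$. The second step follows from Dirichlet bracketing of resolvents and $y^{-1/2}=\pi^{-1}\int_0^\infty t^{-1/2}(y+t)^{-1}dt$.

The Dirichlet covariance is therefore dominated by $\sqrt{1+\mu^2}$ times the massless ring covariance, plus a constant. So $X_g$ is a conditional expectation of the corresponding variable for that larger field. Choose $\mu$ with $\beta^2\sqrt{1+\mu^2}<2\pi$ and apply Jensen's inequality. ∎

We use the following standard result [16]. Suppose that $e^{-tH_0}$ is hypercontractive and positivity improving, and that the real potential $V$ has all exponential moments. Then $H_0+V$ is essentially self-adjoint, with a lower bound controlled by those moments. Its eigenfunctions lie in every $L^r$ with $r<\infty$. Its ground state, when it exists, is unique and strictly positive.

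This applies on the interval and in each winding sector. Applying it to all multiples of $V_j(I)$ gives

$$
\pm V_j(I)\le\eta H_0+C_\eta\qquad\text{for every }\eta>0, \tag{S1}
$$

uniformly in $Q$. In particular, the spectra are discrete.

In each sector, the ground energy is $-\lim_{\ell\to\infty}\ell^{-1}\log\langle0|e^{-\ell H}|0\rangle$, where $|0\rangle$ is the free ground state of that sector. For $Q=0$, and on the interval, this amplitude is a power series in the $\lambda_j$ with nonnegative coefficients.

For $Q\neq0$, the same Coulomb integrals acquire phases and an overall factor $e^{-2\pi^2Q^2\ell/\beta_0^2L}$. The ground energy of that sector is thus at least $2\pi^2Q^2/\beta_0^2L$ higher. Hence the ring has a unique ground state $\Omega$. It is positive, so it has $Q=P=0$ and $\langle n\rangle_\Omega=0$.

## S2. Exchange of space and time

On a ring of length $L$, define

$$
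K_L=\cosh\theta\,H-\sinh\theta\,P .
$$

Its free part is

$$
K_L^0=\frac{2\pi}L\Bigl[e^{-\theta}\bigl(D_+-\tfrac1{24}\bigr)+e^{\theta}\bigl(D_--\tfrac1{24}\bigr)\Bigr].
$$

Let $K_L^{[d]}$ be $K_L$ with the interaction removed from $[0,d]$, where $d<L$. Let $K_L^{(a)}$ be $K_L$ with $n$ replaced by $n+a$.

By (S1), these are holomorphic families of sectorial forms for $|\operatorname{Im}\theta|<\pi/2$ and all complex $\lambda_j$. Locally uniformly, $\operatorname{Re}K\ge cH_0-C$ with $c>0$. The matrix inequality $\|e^{-A}\|_{\rm tr}\le\operatorname{Tr}e^{-\operatorname{Re}A}$ [17], applied to truncations, shows that $e^{-tK}$ is holomorphic in trace norm.

Smeared currents are bounded relative to $(H_0+C)^{1/2}$, so traces with two such insertions are also holomorphic. It is therefore enough to prove trace identities order by order in $\lambda$, for imaginary $\theta$.

**Lemma 2.** *For real $\theta$, with traces over all winding sectors,*

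$$
\operatorname{Tr}\bigl[e^{2\pi iaQ}e^{-RK_L}\bigr]=\operatorname{Tr}e^{-LK_R^{(a)}}, \tag{S2}
$$

$$
\operatorname{Tr}e^{-RK_L^{[d]}}=\operatorname{Tr}\bigl[e^{-dK_R^0}e^{-(L-d)K_R}\bigr]. \tag{S3}
$$

*Define the normalised states*

$$
\omega\propto e^{-RK_L^{[d]}},\qquad \rho\propto e^{-dK_R^0/2}\,e^{-(L-d)K_R}\,e^{-dK_R^0/2}.
$$

*Let $J^\pm(x)=(2\pi/L)\sum_kJ^\pm_ke^{\pm2\pi ikx/L}$ and $\kappa=2\pi e^{\pm\theta}/R$. For real $f\in C_c^\infty(0,d)$,*

$$
\omega\bigl(J^\pm(f)^2\bigr)=\Gamma(f)-\kappa^2\!\iint\! f(x)f(y)\,
\rho\Bigl((J_0^\mp)^2+2\sum_{k\ge1}J^\mp_{-k}J^\mp_k\cosh\kappa k(x-y)\Bigr)dx\,dy, \tag{S4}
$$

*where*

$$
\Gamma(f)=\int_{\mathbb R}\frac{k\,|\hat f(k)|^2}{1-e^{-2\pi k/\kappa}}\,dk,\qquad \hat f(k)=\int f(x)e^{ikx}dx .
$$

*Proof.* Take $\theta=i\alpha$ with $\alpha$ real. Then $e^{-tK^0}$ evolves by Euclidean time $t\cos\alpha$ and translates by $t\sin\alpha$.

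Expand both sides of (S2) or (S3) in $\lambda$. Each term is an integral of a free vertex correlator over the flat torus with sides $L$ and $R$ and area element $\cos\alpha\,dx\,dt$. In (S3) the band $0<x<d$ is omitted. The two sides slice this torus along its two different sides.

They agree by modular covariance of the free compact boson [18]. Under this exchange, a phase $e^{2\pi iaQ}$ becomes the shift $n\to n+a$, by Poisson summation. The sign of $a$ is immaterial, by $\phi\to-\phi$.

Now insert two currents in the free band. The reflection exchanging the sides of the torus exchanges the chiralities. In the second slicing $x$ is Euclidean time, and $J^\pm(x)$ becomes, up to an overall sign,

$$
i\kappa\sum_kJ_k^\mp e^{-\kappa kx}.
$$

The prefactor is fixed by the singularity $-1/(x-y)^2$ of the two-point function.

Both $K_R$ and $K_R^0$ conserve momentum, so only products $J_kJ_{-k}$ contribute to the trace. These commute with $K_R^0$. Normal ordering them gives the second term of (S4), together with the contraction

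$$
-\frac{\kappa^2}{4\sinh^2[\kappa(x-y)/2]} .
$$

In the free band, the correlator is meromorphic with only this double pole. The operator product in the first slicing is its boundary value, with $x-y$ replaced by $x-y\pm i0$. Fourier transformation of the contraction then gives $\Gamma(f)$.

Finally, multiply (S4) by the partition function (S3). The series is holomorphic in $\theta$, because locally uniformly

$$
\|J_{-k}J_ke^{-dK_R^0}\|\le Ck\,e^{-dk\operatorname{Re}\kappa},
$$

while $|x-y|$ stays below $d$ on the support of $f$. All three identities therefore continue to real $\theta$. ∎

## S3. Proof of Proposition 1

*Spectrum condition.* Fix $R$ and real $\theta$. Take $f(x)=d^{-1}f_1(x/d)$, with $f_1\in C_c^\infty(0,1)$ nonnegative and of unit integral. Since

$$
\frac{k}{1-e^{-2\pi k/\kappa}}\le|k|+\frac{\kappa}{2\pi},
$$

we have $\Gamma(f)\le C/d$ for $d\ge1$.

The left side of (S4) is nonnegative, because $\omega$ is a state. Using $\cosh\ge1$ on the right side gives

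$$
2\kappa^2\rho(D_\mp)\le\Gamma(f).
$$

Thus $\rho(D_++D_-)\le C'/d$, with $C'$ independent of $L$. Fix $d>2C'$. A nonzero momentum requires $D_++D_-\ge1$, so $\rho$ gives probability at least $1/2$ to $P=0$, for every $L>d$.

As $L\to\infty$, $\rho$ converges to a multiple of $e^{-dK_R^0/2}\,\mathcal P\,e^{-dK_R^0/2}$, where $\mathcal P$ projects on the ground space of $K_R$. Since $P$ commutes with both factors, this ground space contains a vector with $P=0$. On that sector $K_R=\cosh\theta\,H$. Consequently

$$
K_R\ge\cosh\theta\,E_0(R). \tag{S5}
$$

Dividing by $\cosh\theta$ and letting $\theta\to\pm\infty$ gives (5).

*Free energy.* Put $b=R\cosh\theta$ and $w=R\sinh\theta$. By (S2) and (S5), for $L\geq1$,

$$
\operatorname{Tr}_{Q=0}e^{-RK_L}\le\operatorname{Tr}e^{-LK_R}\le e^{-(L-1)\cosh\theta\,E_0(R)}\operatorname{Tr}e^{-K_R}.
$$

For the lower bound, integrate (S2) over $a$ to project on $Q=0$, and use $\Omega$ as a trial state:

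$$
\operatorname{Tr}_{Q=0}e^{-RK_L}=\int_{-1/2}^{1/2}\operatorname{Tr}e^{-LK_R^{(a)}}da
\ge\int_{-1/2}^{1/2}e^{-L\cosh\theta\,[E_0(R)+\beta_0^2a^2/2R]}\,da .
$$

The Gaussian integral is of order $L^{-1/2}$. Hence $F=-\cosh\theta\,E_0(R)=b\,p(1/R)$, which is (6). ∎

## S4. The equation of state

The arguments so far, and the next three paragraphs, also hold when only one coupling is nonzero.

*Analyticity and high temperature.* After rescaling the ring, $RH$ depends on $R$ only through the combinations $\lambda_jR^{2-\Delta_j}$. Its ground state is simple, so $E_0$ is real analytic in $R$ and $\lambda$. The free vacuum has $\langle V_j\rangle=0$. Perturbation theory at small $R$ then gives $RE_0\to-\pi/6$, $\varepsilon\to\infty$, and

$$
v_j=O\bigl(R^{2-\Delta_j-\max_i\Delta_i}\bigr)\to0 .
$$

*Energy and entropy.* The function $F$ is a limit of convex functions of $(b,w)$. In particular, $E_0(R)=-F(R,0)$ is concave. It is analytic and not affine, so $\varepsilon=E_0'$ is strictly decreasing in $R$. Equation (S2) at $R=1$ and $\theta=a=0$ gives $E_0(L)\ge-CL$ for large $L$. Therefore $E_0(R)/R$ and $E_0'(R)$ have a common finite limit $e_0$. The function $s=RE_0'-E_0$ is a limit of Gibbs entropy densities, so it is nonnegative. It is strictly decreasing in $R$, hence positive.

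*The inequality $\varepsilon'\ge p'$.* Put $b_\pm=b\pm w$, so that $R^2=b_+b_-$. At fixed $b_-$, the function

$$
2b_-F=(R^2+b_-^2)\,p
$$

is convex in $R^2$. Letting $b_-\to0$ shows that $R^2p$ is convex in $R^2$. By the scaling property above,

$$
\Theta:=2\,\frac{d(R^2p)}{d(R^2)}=p-\varepsilon=\sum_j(2-\Delta_j)\lambda_jv_j .
$$

So $\Theta$ is nonincreasing in $T$, which is the inequality $\varepsilon'\ge p'$. Also $\Theta\to0$ as $T\to\infty$. It cannot vanish identically, since that would give $E_0=-\pi/6R$, whereas the free vacuum is a trial state of this energy that is not an eigenvector. By analyticity, $\Theta$ is strictly positive.

*Monotonicity in the couplings.* We use Ginibre's duplication argument [19]. The amplitude $\langle0|e^{-\ell H}|0\rangle$ is an average of $\exp(\sum_j\lambda_j\int[\cos\beta_j\phi])$ over a Gaussian field plus a uniformly distributed constant. Introduce an ultraviolet cutoff, and write two independent copies of this field as $A+B$ and $A-B$, with $A,B$ independent and identically distributed.

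The sum of the two cosines is $2\cos\beta_jA\cos\beta_jB$, and their difference is $-2\sin\beta_jA\sin\beta_jB$. After expanding the exponential, every connected correlation of two cosines is a sum of squares with nonnegative coefficients. Removing the cutoff and letting $\ell\to\infty$ shows that $v_j(T)$ is nondecreasing in every $\lambda_i\ge0$.

In particular, $v_j$ is at least its value in the model with only $\lambda_j$ present. That value is $\Theta/[(2-\Delta_j)\lambda_j]$, which is positive and nonincreasing in $T$. Hence $\liminf_{T\to0}v_j>0$.

*Zero temperature.* The function $-e_0$ is convex in $\lambda$. Let $v_j^-\le v_j^+$ be its one-sided derivatives in $\lambda_j$. Put $\lambda_i^{(t)}=t^{2-\Delta_i}\lambda_i$. Scaling gives $e_0(\lambda^{(t)})=t^2e_0(\lambda)$, and so

$$
v_j^\pm(\lambda^{(t)})=t^{\Delta_j}v_j^\pm(\lambda).
$$

For $t>1$, every component of $\lambda^{(t)}$ exceeds that of $\lambda$. The monotonicity just proved passes to difference quotients at $T=0$, giving

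$$
v_j^+(\lambda)\le v_j^-(\lambda^{(t)})=t^{\Delta_j}v_j^-(\lambda).
$$

Letting $t\to1$ shows that the derivative exists. Convexity then gives $v_j(T)\to-\partial e_0/\partial\lambda_j$ as $T\to0$.

## S5. Estimates for Dirichlet walls

Here

$$
\phi(x)=\sum_{k\ge1}\frac{(a_k+a_k^\dagger)\sin kx}{\sqrt{\pi k}},
$$

and the vacuum covariance $C_D$ satisfies

$$
0\le C_D(x,y)\le-\frac1{2\pi}\log|x-y|+C .
$$

Thus $e^{\beta_j^2C_D}$ is integrable on $[0,\pi]^2$.

*Proof of Theorem 2(a).* In the free Gibbs state, the time-zero field is the vacuum field plus an independent smooth Gaussian field $\zeta$. Its covariance is

$$
\sum_k\frac{2n_k\sin kx\sin ky}{\pi k},\qquad n_k=\frac1{e^{k/T}-1}.
$$

Conditionally on $\zeta$, Lemma 1 applies with $g=1_Ie^{i\beta_j\zeta}$. So all exponential moments of $V_j(I)$ and $W$ are bounded uniformly in $T$.

Write $\mathbb E_T$ for the free thermal average. Keeping only the mode $k=1$ of $\zeta$ gives

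$$
\mathbb E_TV_j(I)^2\le\frac12\sum_\pm\iint e^{\beta_j^2C_D(x,y)}\exp\Bigl[-\frac{\beta_j^2n_1}{\pi}(\sin x\pm\sin y)^2\Bigr]dx\,dy .
$$

This tends to zero by dominated convergence. Interpolation with the uniform moment bounds gives $\mathbb E_TV_j(I)^4\to0$.

By the Feynman–Kac formula, the interacting Gibbs average of $V_j(I)^2$ equals

$$
\frac{\mathbb E_T\bigl[V_j(I)^2\,e^{\int_0^{1/T}W_\tau d\tau}\bigr]}{\mathbb E_T\,e^{\int_0^{1/T}W_\tau d\tau}}
\le\bigl(\mathbb E_TV_j(I)^4\bigr)^{1/2}\bigl(\mathbb E_Te^{2W/T}\bigr)^{1/2}\longrightarrow0 .
$$

For the denominator we used Jensen's inequality and $\mathbb E_TW\ge0$. For the numerator we used Cauchy–Schwarz and then Jensen's inequality in $\tau$. The statement about eigenstates follows from $\langle V_j(I)\rangle_n^2\le\langle V_j(I)^2\rangle_n$ and Markov's inequality. ∎

*Proof of Eq. (11).* Differentiating $W$ with respect to $a_k+a_k^\dagger$ gives

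$$
B_k=-\sum_j\frac{\lambda_j\beta_j}{\sqrt{\pi k}}\int_0^\pi\sin kx:\!\sin\beta_j\phi\!:dx,
$$

$$
-[a_k,B_k]=\sum_j\frac{\lambda_j\beta_j^2}{2\pi k}\int_0^\pi(1-\cos2kx):\!\cos\beta_j\phi\!:dx .
$$

By the Riemann–Lebesgue lemma applied to $e^{\beta_j^2C_D}$, the oscillatory integrals tend to zero in $L^2$. By Lemma 1 and interpolation, they tend to zero in $L^4$. Eigenfunctions lie in $L^4$, so Hölder's inequality gives both estimates in (11), with

$$
C=\frac1{2\pi}\sum_j\lambda_j\beta_j^2\langle V_j\rangle_\Omega .
$$

Each $\langle V_j\rangle_\Omega=-\partial E_0/\partial\lambda_j$ is nonnegative, by the positive power series of Sec. S1. Using the free vacuum as a trial state,

$$
\langle W\rangle_\Omega=\langle H_0\rangle_\Omega-E_0\ge-E_0\ge\pi\sum_j\lambda_j>0 .
$$

Hence at least one $\langle V_j\rangle_\Omega$ is positive, and $C>0$. ∎
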